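\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{\textbf{A Shrinkage Likelihood Criterion for the Number of Hidden Markov States with an Iterated-Logarithm Penalty}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of states of a hidden Markov model is commonly chosen by penalized maximum likelihood. How slowly the penalty may grow without destroying strong consistency has been an open question. Existing guarantees for the full likelihood require a penalty of order at least $\log n$, whereas $\log\log n$ suffices in regular models. The difficulty is that the transition probabilities of a surplus state are not identified. This study places an $L_1$ penalty on the transition logits and the emission parameters, and shows that the resulting shrinkage likelihood ratio is almost surely $O(\log\log n)$. A penalty of order $\log\log n$ therefore gives a strongly consistent estimator of the number of states, with no upper bound on that number and no compactness of the parameter space. The order $\log\log n$ cannot be lowered. The result covers finite-alphabet, Poisson and multivariate normal emissions with unknown covariances, provided that the true transition probabilities are positive. It also holds for the ordinary likelihood on compact or slowly expanding parameter sets.
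\end{abstract}

\section{Introduction}
Hidden Markov models describe time series that move between a few unobserved regimes \citep{cappe}. The number of regimes, called the order, is rarely known. The usual remedy is to maximize the log-likelihood for each candidate order and subtract a penalty. A heavy penalty prevents spurious states but hides weak ones, so one would like the lightest penalty under which the selected order is eventually correct with probability one.

This study determines the growth rate of that penalty: it is $\log\log n$. This rate is classical for autoregressions \citep{hq} and for regular parametric models \citep{nishii}. It was extended to the order of an observed Markov chain by \cite{vh} and to $i.i.d.$ location mixtures by \cite{gvh}, which are the closest earlier results. The problem of small penalties for hidden Markov models is discussed in Chapter 15 of \cite{cappe} and in \cite{vh}. For a recent account of how little is known at the $\log\log n$ scale when non-identifiability and dependence occur together, see \cite{mendes}.

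Order estimation for hidden Markov models has a long history. For finite alphabets, \cite{finesso}, \cite{kieffer}, \cite{ln} and \cite{gb} obtain strong consistency from universal coding inequalities. The last of these works needs no upper bound on the order and charges a multiple of $k^3\log n$ for $k$ states. \cite{cgg} treat Poisson and normal emissions. All of these penalties grow at least like $\log n$, which is the size of the coding bound. Other procedures replace the likelihood by a criterion based on low-dimensional marginals \citep{gassiat02,mackay,lehericy} or use a posterior distribution \citep{gr}. \cite{ks} derive the weak limit of the likelihood ratio for one additional state when transition probabilities are kept away from zero. To our knowledge, no earlier result gives a pathwise bound of order $\log\log n$ for the likelihood ratio of an overfitted hidden Markov model.

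Two obstacles stand in the way. First, the parameters of a surplus state are not identified, so nothing in the data keeps them away from the boundary. There the fitted chain forgets its past arbitrarily slowly, and the likelihood ratio diverges \citep{gk}. With normal emissions and unknown variances, the likelihood is even unbounded. Second, the parameters that reproduce the true law form a singular set. \cite{gvh} handle this for location mixtures through a detailed description of the local geometry, and no such description is available for hidden Markov models of general order.

We remove the first obstacle with an idea of \cite{takeishi}. In a test for subgroups, that paper puts an $L_1$ penalty on logistic coefficients that are unidentified under the null. The penalty controls those coefficients because the likelihood is nearly flat in them, and it is too weak to matter when the model must fit a real signal. We write the transition probabilities in logistic form and penalize them in the same way. Our main inequality shows that the log-likelihood ratio at a parameter $\theta$ is at most a multiple of $\|\theta\|_1+\log\log n$, so a penalty of constant strength pays for the first term. For the second obstacle, we show that wherever the likelihood ratio is not negligible, it is close to a polynomial in $\theta$ whose degree is only a power of $\log n$. Its supremum is then controlled by its values at polylogarithmically many non-random points, whatever the shape of the singular set.

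Several ingredients have precedents. Barrier penalties on mixing proportions go back to \cite{cck}, and are used for hidden Markov models by \cite{mackay} and \cite{hung}. \cite{ctz} penalize variances to bound a normal mixture likelihood. Our Lemma \ref{complex} is an elementary quantitative version of the analyticity results of \cite{hm} and \cite{rugh}, and Lemma \ref{forget} is the standard forgetting property \citep{dmr}. The points in Lemma \ref{nodes} are Fekete points \citep[see, e.g.,][]{cl}. Bounding a supremum of likelihood ratios by a mixture martingale is in the tradition of \cite{robbins}. What is new is the reduction of the polynomial degree from $n$ to a power of $\log n$, and its consequences.

Section 2 defines the model and the estimator. Section 3 states the assumptions and the results, and Section 4 concludes. Appendix A proves the propositions, using lemmas that are proved in Appendix B.

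\section{Methodology}
Let $\{f(\cdot|\vt):\vt\in\mathbb R^d\}$ be a family of positive densities with respect to a $\sigma$-finite measure $\nu$ on a closed subset $\mathcal X$ of a Euclidean space. In the model with $k$ states, an unobserved Markov chain $S_t\in\{1,\dots,k\}$ has transition probabilities
\begin{equation}\label{logit}
q_{ij}:=\frac{\exp(\gamma_{ij})}{\sum_{l=1}^k\exp(\gamma_{il})}.
\end{equation}
Given the chain, the observations $X_t$ are independent with densities $f(\cdot|\vt_{S_t})$. The parameter $\theta:=(\gamma,\vt_1,\dots,\vt_k)$ ranges over $\Theta_k:=\mathbb R^{D_k}$, where $D_k:=k^2+kd$. Every transition matrix with positive entries has the form \eqref{logit}. We compute the log-likelihood with a uniform initial state:
\[
l_n(\theta):=\log\sum_{s_1,\dots,s_n}\frac1k f(X_1|\vt_{s_1})\prod_{t=2}^n q_{s_{t-1}s_t}f(X_t|\vt_{s_t}).
\]
Write $b_n:=\log\log n$. For a tuning sequence $c_n>0$, the shrinkage likelihood criterion is
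\begin{equation}\label{slc}
SLC_n(k):=\sup_{\theta\in\Theta_k}\left\{l_n(\theta)-c_nk^2\|\theta\|_1\right\}-c_nk^3b_n ,
\end{equation}
and $\hat k_n$ is its smallest maximizer over all $k\ge1$. The case of main interest is a constant $c_n$.

The two penalties in \eqref{slc} have different roles. An overfitted model can gain likelihood by sending a surplus state toward the boundary, for instance by making it very persistent or very narrow. This gain turns out to be at most linear in $\|\theta\|_1$, and the first penalty cancels it. At the true parameter, the same penalty costs only $O(c_n)$. The second penalty then has to absorb only fluctuations of order $b_n$. Unlike \cite{takeishi}, we penalize every coordinate, because the unidentified ones are not known in advance.

We use the following notation. The true law of the data is $\mathbb P$, and $l_n^0$ is the logarithm of the true density of $(X_1,\dots,X_n)$. Put
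\[
\Delta_n(\theta):=l_n(\theta)-l_n^0,\qquad L_n(\theta):=\exp\Delta_n(\theta).
\]
For fixed $\theta$, $L_n(\theta)$ is a nonnegative martingale with mean one under $\mathbb P$. The law of the model with a uniform initial state is $\mathbb P_\theta$. We abbreviate $(X_s,\dots,X_t)$ to $X_s^t$, and write $|x|$ for the Euclidean norm.

\section{Theory}
We first bound the likelihood ratio uniformly over all orders and all parameters (Proposition \ref{lil}). From this bound we derive the effect of shrinkage (Proposition \ref{shrink}) and the strong consistency of $\hat k_n$ (Proposition \ref{consistency}). Proposition \ref{minimal} shows that the rate of the penalty is minimal.

\subsection{Assumptions}
\begin{assumption}\label{emission}
There is a constant $a\ge1$ such that the following hold, with $\Lambda(x,\vt):=a(1+|x|)^ae^{a\|\vt\|_\infty}$.
(a) For all $x\in\mathcal X$ and $\vt\in\mathbb R^d$, the function $\log f(x|\cdot)$ extends holomorphically to $\{z\in\mathbb C^d:\|z-\vt\|_\infty<1/\Lambda(x,\vt)\}$, and its modulus there is at most $\Lambda(x,\vt)$.
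(b) $\int\exp(|x|^{1/a})f(x|\vt)\,d\nu(x)<\infty$ for every $\vt$.
\end{assumption}

\begin{assumption}\label{truth}
The data follow the stationary hidden Markov model with some parameter $\theta_0\in\Theta_{k_0}$.
\end{assumption}

\begin{assumption}\label{order}
For some $r\ge1$, the law of $X_1^r$ is not a weak limit of the corresponding laws of stationary models in $\bigcup_{k<k_0}\Theta_k$.
\end{assumption}

Assumption \ref{emission} holds in the standard examples. For a finite alphabet, take $f(x|\vt)=e^{\vt_x}/\sum_ye^{\vt_y}$. For Poisson emissions, let $\vt$ be the logarithm of the mean. For multivariate normal emissions, let $\vt=(\mu,B)$, where $\mu$ is the mean, $B$ is symmetric and $e^{-B}$ is the covariance matrix. In the last two cases $\log f(x|\cdot)$ is entire, and the bound follows from its formula. The parameter space thus contains all means and all nonsingular covariance matrices.

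Assumption \ref{truth} requires the true transition probabilities to be positive, but no lower bound has to be known. Stationarity is only a convenience. Any other initial law is absolutely continuous with respect to the stationary one, so almost sure statements carry over. We impose no rank condition and no condition on the Fisher information.

Assumption \ref{order} says that $k_0$ is the order, and it is used only in Proposition \ref{consistency}. For a finite alphabet, it holds whenever no stationary hidden Markov model with fewer states, zero probabilities allowed, has the same law as the data. This follows from compactness of the set of such models. For Poisson and normal emissions, it holds with $r=1$ whenever the $k_0$ true emission parameters are distinct, by identifiability of finite mixtures from these families and their degenerate limits.

\subsection{Pathwise Behavior of the Likelihood Ratio}
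\begin{proposition}\label{lil}
Let Assumptions \ref{emission} and \ref{truth} hold. There is a constant $C_\ast$, depending only on $a$ and $d$, such that with probability one, for all sufficiently large $n$,
\begin{equation}\label{main}
\Delta_n(\theta)\le C_\ast D_k\left(\|\theta\|_\infty+\log k+\log\log n\right)\quad\text{for all }k\ge1\text{ and all }\theta\in\Theta_k .
\end{equation}
\end{proposition}

The true parameter affects only the time from which \eqref{main} holds. On a compact set, \eqref{main} is an upper law of the iterated logarithm for the likelihood ratio, for any number of surplus states. The order of the bound is unchanged if the transition probabilities are allowed to be as small as a negative power of $\log n$.

An $i.i.d.$ finite mixture is the submodel in which the rows of $\gamma$ coincide, except that the uniform initial state changes the log-likelihood by at most $2\|\theta\|_\infty$. Hence \eqref{main}, with a larger constant, also applies to finite mixtures. This includes normal mixtures with unknown covariances, which lie outside the location families of \cite{gvh}.

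\begin{proposition}\label{shrink}
Let Assumptions \ref{emission} and \ref{truth} hold. Fix $k\ge k_0$, and let $\theta_\ast\in\Theta_k$ be any parameter whose stationary law is $\mathbb P$. Let $p_n\ge2C_\ast D_k$. With probability one, $l_n(\theta)-p_n\|\theta\|_1$ has a maximizer on $\Theta_k$ for all large $n$, and any such maximizers $\hat\theta_n$ satisfy
(a) $\|\hat\theta_n\|_1\le\|\theta_\ast\|_1+O(b_n/p_n)$ and (b) $\Delta_n(\hat\theta_n)\le O(b_n)$.
\end{proposition}

A parameter $\theta_\ast$ always exists, since a state can be split into copies. When $p_n/b_n\to\infty$, the norm of the estimator is asymptotically no larger than that of any representation of the truth. For example, if the emissions are normal and the data are $i.i.d.$ standard normal, then $\theta_\ast=0$ is available and all the unidentified logits converge to zero. This is the counterpart of Proposition 1 of \cite{takeishi}.

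\subsection{Strong Consistency and the Minimal Penalty}
Put $c_0:=4(1+d)C_\ast$.

\begin{proposition}\label{consistency}
Let Assumptions \ref{emission}--\ref{order} hold.

(a) If $c_0\le c_n\le\sqrt n$ for all large $n$, then with probability one $\hat k_n=k_0$ for all large $n$.

(b) Fix $A>0$. Let $\Theta_{k,n}$ be nonempty subsets of $\{\theta\in\Theta_k:\|\theta\|_\infty\le Ab_n\}$, with $\theta_0\in\Theta_{k_0,n}$ for all large $n$. If $(A+1)c_0\le c_n\le\sqrt n$ for all large $n$, the same conclusion holds for the maximizer over $k\ge1$ of
\[
\sup_{\theta\in\Theta_{k,n}}l_n(\theta)-c_nk^3b_n .
\]
\end{proposition}

With constant $c_n$, the order penalty is a multiple of $k^3\log\log n$, in place of the $k^3\log n$ of \cite{gb}. A user who does not want to evaluate $c_0$ can let $c_n$ diverge arbitrarily slowly. Part (b) is the form in which \cite{gvh} state their result for location mixtures, namely for the ordinary likelihood on bounded or slowly expanding parameter sets. Shrinkage is what allows part (a) to dispense with such sets.

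\begin{proposition}\label{minimal}
Suppose that $k_0=1$, and that the emission family is either $N(\vt,1)$ or the family of all positive distributions on a finite alphabet with at least two letters. Fix $p_1,p_2\ge0$ and put $M_{n,k}:=\sup_{\theta\in\Theta_k}\{l_n(\theta)-p_k\|\theta\|_1\}$. Then, with probability one,
\[
\limsup_{n\to\infty}\frac{M_{n,2}-M_{n,1}}{\log\log n}>0 .
\]
The same holds if the suprema are restricted to $\|\theta\|_\infty\le Ab_n$.
\end{proposition}

In these models, a criterion that charges $o(\log\log n)$ for a second state prefers two states to one infinitely often. This is so with or without the $L_1$ term. The rate in Proposition \ref{consistency} therefore cannot be improved.

\section{Conclusion}
This study shows that $\log\log n$ is the minimal order of a strongly consistent likelihood penalty for the number of hidden Markov states. An $L_1$ penalty controls the unidentified parameters, and a polynomial approximation of low degree replaces the analysis of the singular set.

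Some questions remain. First, we do not know whether, for finite alphabets, the likelihood ratio is $O(\log\log n)$ over the entire parameter space without any shrinkage. For normal emissions with unknown variances it is infinite, so some regularization is unavoidable there. Second, our results do not cover true transition matrices with zero entries. Third, we have not optimized the constant $c_0$ or the factor $k^3$, and we have not studied the computation of \eqref{slc} or its finite sample performance.

\appendix
\section{Proofs}
In both appendices, $\mathcal C$ denotes a constant that depends only on $a$ and $d$ and may change between expressions. Let $N$ be an integer. Call a pair of positive integers $(k,R)$ \emph{admissible} if $R\ge\log k+\log\log N$. For such a pair, define
\[
\begin{gathered}
D:=D_k,\qquad K:=[-R,R]^D,\qquad \delta:=e^{-3R},\qquad T:=(\log N)^{2a},\\
\Lambda:=a(1+T)^ae^{aR},\qquad \rho:=\frac{\delta^2}{1000\Lambda^2},\qquad \Omega_N:=\Big\{\max_{t\le N}|X_t|\le T\Big\}.
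\end{gathered}
\]
Since $k\le e^R$ and $\log N\le e^R$, each of $D$, $1/\delta$, $\Lambda$ and $1/\rho$ is at most $e^{\mathcal CR}$. For $\theta\in K$ we have
\begin{equation}\label{basic}
q_{ij}\ge\delta,\qquad |\log f(x|\vt_j)|\le\Lambda\quad\text{whenever }|x|\le T .
\end{equation}
We always take $N\ge N_0$, where $N_0$ depends on the true law but not on $(k,R)$. It is chosen so that $\log\log N\ge1+\|\theta_0\|_\infty+\log k_0$ and $\mathbb P(|X_1|>T)\le N^{-3}$. The latter is possible by Assumption \ref{emission}(b). Then \eqref{basic} also holds for $\theta_0$, and $\mathbb P(\Omega_N^c)\le N^{-2}$.

Let $\mathcal G\subset K$ be a grid such that every point of $K$ is within $\rho/(2N)$ of $\mathcal G$ in the norm $\|\cdot\|_\infty$, and $|\mathcal G|\le(2RN/\rho+2)^D$. Then $\log|\mathcal G|\le e^{\mathcal CR}$. Lemma \ref{complex} and the Schwarz lemma show that, on $\Omega_N$,
\begin{equation}\label{grid}
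\sup_{\theta\in K}\Delta_n(\theta)\le\max_{\theta\in\mathcal G}\Delta_n(\theta)+1\qquad(n\le N).
\end{equation}

\begin{proof}[Proof of Proposition \ref{lil}]
Fix $N$ and an admissible pair $(k,R)$. The proof has four steps.

\underline{$(i)$ localization.}
Lemma \ref{conc} provides non-random numbers $\kappa(\theta)\ge0$ and $1\le W\le e^{\mathcal CR}$, and an event $\mathcal E$ of probability at least $1-e^{-4R}$, such that on $\mathcal E\cap\Omega_N$
\[
|\Delta_n(\theta)+n\kappa(\theta)|\le n\kappa(\theta)/2+W\qquad(\theta\in\mathcal G,\ n\le N).
\]
Define the non-random set $\mathcal S:=\{\theta\in\mathcal G:N\kappa(\theta)\le4W\}$. On $\mathcal E\cap\Omega_N$ and for $N/2\le n\le N$,
\begin{equation}\label{local}
\Delta_n(\theta)\le0\quad(\theta\in\mathcal G\setminus\mathcal S),\qquad |\Delta_n(\theta)|\le7W\quad(\theta\in\mathcal S).
\end{equation}

\underline{$(ii)$ approximation by a polynomial of low degree.}
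Cover $K$ by at most $e^{\mathcal CDR}$ non-random boxes $\mathcal B=\{\theta:\|\theta-\theta_c\|_\infty\le\rho/4\}$ with centers $\theta_c\in K$. Fix a box and an $n\in[N/2,N]$, and work on $\mathcal E\cap\Omega_N$.

By Lemma \ref{complex}, $h(u):=\Delta_n(\theta_c+u)-\Delta_n(\theta_c)$ extends holomorphically to $\|u\|_\infty<\rho$, with $|h|\le N$. Let $\|u\|_\infty\le\rho/4$. Cauchy's estimate for $s\mapsto h(su)$ on $|s|<4$ bounds the homogeneous Taylor term of degree $j$ by $N4^{-j}$. Truncating at degree $J:=\lceil\log N\rceil$ gives a real polynomial $Q$, with random coefficients, such that $|Q-\Delta_n|\le1$ on $\mathcal B$. By \eqref{local}, $|Q|\le8W$ on $\mathcal S\cap\mathcal B$.

Let $E$ be the Taylor polynomial of the exponential function of degree $J':=\lceil8e^2W\rceil$. For $|y|\le8W$,
\[
|e^y-E(y)|\le\sum_{j>J'}(e|y|/j)^j\le\sum_{j>J'}e^{-j}\le1 .
\]
Hence $F:=E\circ Q$ is a polynomial in $\theta$ of degree at most $JJ'\le e^{\mathcal CR}$, and
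\begin{equation}\label{sandwich}
L_n(\theta)\le e\,(|F(\theta)|+1),\qquad |F(\theta)|\le e\,L_n(\theta)+1\qquad(\theta\in\mathcal S\cap\mathcal B).
\end{equation}

\underline{$(iii)$ reduction to non-random points.}
Suppose that $\mathcal S\cap\mathcal B$ is nonempty. Apply Lemma \ref{nodes} to the restrictions to this set of all polynomials of degree at most $JJ'$. This space has dimension at most $(JJ'+1)^D\le e^{\mathcal CDR}$. The resulting nodes depend on neither the data nor $n$. Let $\mathcal T$ be the union of the nodes over all boxes, so that $|\mathcal T|\le e^{\mathcal CDR}$. By \eqref{sandwich} and Lemma \ref{nodes}, every $\theta\in\mathcal S$ satisfies
\[
L_n(\theta)\le e\Big(1+|\mathcal T|+e\sum_{\theta'\in\mathcal T}L_n(\theta')\Big).
\]
The last sum is a nonnegative martingale in $n$ with mean $|\mathcal T|$. By the maximal inequality, with probability at least $1-e^{-4R}$ it never exceeds $|\mathcal T|e^{4R}$. Combining this with \eqref{grid} and \eqref{local}, we obtain
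\begin{equation}\label{block}
\mathbb P\Big(\Omega_N\cap\Big\{\max_{N/2\le n\le N}\ \sup_{\theta\in K}\Delta_n(\theta)>\mathcal CD_kR\Big\}\Big)\le2e^{-4R}.
\end{equation}

\underline{$(iv)$ summation.}
For each $R$ there are at most $e^R$ admissible values of $k$. Thus the probability that $\Omega_N$ fails, or that the event in \eqref{block} occurs for some admissible pair, is at most
\[
N^{-2}+\sum_{R\ge\log\log N}2e^{-3R}\le N^{-2}+3(\log N)^{-3}.
\]
This is summable along $N=2^j$. By the Borel--Cantelli lemma, almost surely none of these events occurs for large $j$. Given a large $n$, an order $k$ and $\theta\in\Theta_k$, take $N=2^j$ with $N/2<n\le N$, and $R:=\lceil\|\theta\|_\infty+\log k+\log\log N\rceil$. Then $(k,R)$ is admissible, $\theta\in K$, and $R\le2(\|\theta\|_\infty+\log k+b_n)$. This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shrink}]
The stationary distribution of the chain under $\theta_\ast$ has positive entries. Replacing it by the uniform distribution changes the density by a bounded factor, so $\sup_n|\Delta_n(\theta_\ast)|<\infty$. By \eqref{main}, for large $n$ the continuous function $l_n(\theta)-p_n\|\theta\|_1$ tends to $-\infty$ as $\|\theta\|_1\to\infty$, so it has a maximizer. Comparing $\hat\theta_n$ with $\theta_\ast$ and using \eqref{main} gives
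\[
(p_n-C_\ast D_k)\|\hat\theta_n\|_1\le p_n\|\theta_\ast\|_1+O(b_n).
\]
Since $p_n-C_\ast D_k\ge p_n/2$, part (a) follows. In particular $\|\hat\theta_n\|_1=O(b_n)$, and \eqref{main} gives part (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{consistency}]
We begin with part (a). All statements hold almost surely for large $n$. Since $D_k\le(1+d)k^2$ and $c_n\ge c_0$, \eqref{main} implies
\begin{equation}\label{quarter}
\Delta_n(\theta)\le\tfrac14c_nk^2(\|\theta\|_1+\log k+b_n)\qquad(k\ge1,\ \theta\in\Theta_k).
\end{equation}
As in the previous proof, $\Delta_n(\theta_0)$ is bounded. Evaluating \eqref{slc} at $\theta_0$ therefore gives, for a constant $C_0$ that depends on the true law,
\begin{equation}\label{attruth}
SLC_n(k_0)-l_n^0\ge-c_n(k_0^3b_n+C_0).
\end{equation}

\underline{$(i)$ $k>k_0$.}
We have $k^3-k_0^3\ge k^2(k-k_0)$. Once $b_n\ge k_0+1$, we also have $\log k\le k\le(k_0+1)(k-k_0)\le(k-k_0)b_n$. By \eqref{quarter} and \eqref{attruth},
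\begin{align*}
SLC_n(k)-SLC_n(k_0)&\le c_n\left\{\tfrac14k^2(\log k+b_n)-k^2(k-k_0)b_n+C_0\right\}\\
&\le c_n\left\{C_0-\tfrac12k^2(k-k_0)b_n\right\}.
\end{align*}
For large $n$ this is negative for all $k>k_0$ simultaneously.

\underline{$(ii)$ $k<k_0$.}
Put $A':=2k_0^3+4$. If $\|\theta\|_1>A'b_n$ and $b_n\ge\log k_0$, then \eqref{quarter} gives
\[
\Delta_n(\theta)-c_nk^2\|\theta\|_1\le c_nk^2\left(\tfrac12b_n-\tfrac34A'b_n\right)\le-c_n(k_0^3+1)b_n .
\]
If $\|\theta\|_1\le A'b_n$, Lemma \ref{under} gives $\Delta_n(\theta)\le1-n^{2/3}$. This is also at most $-c_n(k_0^3+1)b_n$, because $c_n\le\sqrt n$. Thus $SLC_n(k)-l_n^0\le-c_n(k_0^3+1)b_n$, which is eventually below the right side of \eqref{attruth}.

For part (b), \eqref{main} gives $\Delta_n(\theta)\le\frac14c_nk^2(\log k+b_n)$ on $\Theta_{k,n}$, and the analogue of \eqref{attruth} holds. Step $(i)$ applies unchanged, and Lemma \ref{under} alone excludes $k<k_0$.
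\end{proof}

\begin{proof}[Proof of Proposition \ref{minimal}]
Let $\bar l_n$ be the unpenalized maximum of the one-state log-likelihood, so that $M_{n,1}\le\bar l_n$. It suffices to find an almost surely bounded sequence $\theta_n\in\Theta_2$ with $\limsup\{l_n(\theta_n)-\bar l_n\}/b_n>0$.

\underline{$(i)$ normal emissions.}
Put $Y_t:=X_t-\bar X_n$, $U_n:=\sum_{t\le n}(Y_t^2-1)$ and $V_n:=\sum_{t\le n}Y_t^4$. Take $\gamma=0$ and means $\bar X_n\pm\lambda$. Since $\log\cosh y\ge y^2/2-y^4/12$,
\[
l_n(\theta)-\bar l_n=\sum_{t\le n}\left\{\log\cosh(\lambda Y_t)-\lambda^2/2\right\}\ge\lambda^2U_n/2-\lambda^4V_n/12 .
\]
The choice $\lambda^2=3U_n^+/V_n$, which tends to zero, makes the right side equal to $3(U_n^+)^2/(4V_n)$. Almost surely $V_n/n\to3$. Centering at $\bar X_n$ rather than at the true mean changes $U_n$ by $O(b_n)$, so the law of the iterated logarithm gives $\limsup(U_n^+)^2/(4nb_n)=1$. The claim follows.

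\underline{$(ii)$ finite alphabet.}
Let $\hat p$ be the empirical distribution and fix a letter $x_0$. Put $y(x):=1\{x=x_0\}-\hat p(x_0)$ and $Y_t:=y(X_t)$. Label the states $s=\pm1$, let each persist with probability $3/4$, and let state $s$ emit $x$ with probability $\hat p(x)\{1+\lambda sy(x)\}$, where $0\le\lambda\le1/3$. These parameters have bounded logits for large $n$.

The predicted mean $m_t$ of $S_t$ in this model satisfies $m_1=0$ and
\[
m_{t+1}=\frac{m_t+\lambda Y_t}{2(1+\lambda m_tY_t)},\qquad l_n(\theta)-\bar l_n=\sum_{t\le n}\log(1+\lambda m_tY_t).
\]
By induction $|m_t|\le2\lambda$, and hence $m_t=\lambda\sum_{s<t}2^{s-t}Y_s+O(\lambda^3)$ uniformly in $t$. For an absolute constant $C$, it follows that
\[
l_n(\theta)-\bar l_n\ge\lambda^2U_n-Cn\lambda^4,\qquad U_n:=\sum_{s<t\le n}2^{s-t}Y_sY_t .
\]
Replacing $\hat p(x_0)$ by the true probability changes $U_n$ by $O(b_n)$ almost surely. After this replacement, $U_n$ is a martingale with bounded increments, and its conditional variances sum to $(v+o(1))n$ for some $v>0$. The martingale law of the iterated logarithm \citep{stout} gives $\limsup U_n/\sqrt{2vnb_n}=1$. The choice $\lambda^2=U_n^+/(2Cn)$ tends to zero and yields a gain of at least $(U_n^+)^2/(4Cn)$. This proves the claim.
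\end{proof}

\section{Auxiliary results}
We keep the notation introduced at the start of Appendix A. The first lemma shows that the likelihood has no complex zeros within a distance of $K$ that does not shrink polynomially with $n$.

\begin{lemma}\label{complex}
On $\Omega_N$, for every $\theta\in K$ and $n\le N$, the function $l_n(\cdot)-l_n(\theta)$ extends holomorphically to $\{z\in\mathbb C^D:\|z-\theta\|_\infty<\rho\}$, and its modulus there is at most $n$.
\end{lemma}

\begin{proof}
Let $\|z-\theta\|_\infty<\rho$. By Assumption \ref{emission}(a) and the Schwarz lemma, passing from $\theta$ to $z$ changes $\log f(X_t|\vt_j)$ by at most $2\Lambda^2\rho$. It multiplies the denominator in \eqref{logit} by $1+w$ with $|w|\le2\rho$, and so it changes $\log q_{ij}$ by at most $5\rho$. Each factor $q_{ij}f(X_t|\vt_j)$ is therefore multiplied by $e^{\ve_t(i,j)}$, where $\ve_t$ is holomorphic in $z$ and
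\[
|\ve_t(i,j)|\le7\Lambda^2\rho\le\eta:=\delta^2/128 .
\]
For $t=1$ only the emission density changes, and $\ve_1$ does not depend on $i$.

Define
\[
\pi_t(j):=\mathbb P_\theta(S_t=j|X_1^t),\qquad v_t(j):=\mathbb E_\theta\Big[\exp\sum_{s\le t}\ve_s(S_{s-1},S_s)\,\Big|\,S_t=j,X_1^t\Big].
\]
Then $Z_t:=\sum_j\pi_t(j)v_t(j)$ is the ratio of the likelihoods of $X_1^t$ at $z$ and at $\theta$. By the Markov property,
\[
v_t(j)=\sum_iH_t(j,i)e^{\ve_t(i,j)}v_{t-1}(i),\qquad H_t(j,i):=\frac{\pi_{t-1}(i)q_{ij}}{\sum_l\pi_{t-1}(l)q_{lj}}\ge\delta\pi_{t-1}(i).
\]
This also holds for $t=1$ if we put $v_0\equiv1$, $Z_0=1$ and $H_1(j,\cdot)=\pi_0$ for any probability vector $\pi_0$.

For a complex vector $u$, let $\operatorname{osc}u:=\max_{i,j}|u(i)-u(j)|$. We show by induction that $Z_t\ne0$ and that $u_t:=v_t/Z_t$ satisfies $\operatorname{osc}u_t\le\delta/4$. Assume this at time $t-1$. Since $1$ is a convex combination of the entries of $u_{t-1}$, all entries are within $\delta/4$ of $1$. The vector $u':=v_t/Z_{t-1}$ therefore differs from $H_tu_{t-1}$ by at most $4\eta$ in each entry. The lower bound on $H_t$ gives $\operatorname{osc}(H_tu_{t-1})\le(1-\delta)\delta/4$. Consequently,
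\[
\operatorname{osc}u'\le(1-\delta)\frac\delta4+8\eta=\Big(1-\frac{3\delta}4\Big)\frac\delta4,\qquad
\Big|\frac{Z_t}{Z_{t-1}}-1\Big|=\Big|\sum_j\pi_t(j)u'(j)-1\Big|\le\frac\delta4+4\eta\le\frac\delta2 .
\]
Dividing $u'$ by $Z_t/Z_{t-1}$ gives $\operatorname{osc}u_t\le\delta/4$, which completes the induction. The required extension is $\sum_{t\le n}\log(Z_t/Z_{t-1})$, with the principal logarithm. Each term has modulus at most $1$.
\end{proof}

The next lemma allows us to replace conditional densities by functions of a window of fixed length.

\begin{lemma}\label{forget}
Consider a hidden Markov model with $q_{ij}\ge\delta$ for all $i,j$, and let $m\ge1$. Let $p^\mu$ be the conditional density of $X_t$ given $X_{t-m}^{t-1}$ when $S_{t-m}$ has law $\mu$. Then $|\log p^\mu-\log p^{\mu'}|\le(1-\delta)^m/\delta$ for all $\mu$ and $\mu'$.
\end{lemma}

\begin{proof}
Given $X_{t-m}^{t-1}$, the states $S_{t-m},\dots,S_t$ form a Markov chain. Its $m$ transition kernels do not depend on $\mu$, and each has the form $q_{ij}g(j)/\sum_lq_{il}g(l)$ for a positive vector $g$. This is at least $\delta g(j)/\sum_lg(l)$. The two conditional laws of $S_t$ therefore differ by at most $(1-\delta)^m$ in total variation. Each gives mass at least $\delta$ to every state. Their ratio, and hence the ratio of $p^\mu$ to $p^{\mu'}$, is at most $1+(1-\delta)^m/\delta$. The claim follows by symmetry.
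\end{proof}

Lemma \ref{conc} is a crude two-sided bound. Its constant $W$ may be a large power of $\log N$, because $W$ enters Proposition \ref{lil} only through its logarithm.

\begin{lemma}\label{conc}
There are non-random numbers $\kappa(\theta)\ge0$ and $1\le W\le e^{\mathcal CR}$, and an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge1-e^{-4R}$, such that on $\mathcal E\cap\Omega_N$
\[
|\Delta_n(\theta)+n\kappa(\theta)|\le n\kappa(\theta)/2+W\qquad\text{for all }\theta\in\mathcal G\text{ and }n\le N .
\]
\end{lemma}

\begin{proof}
Put $m:=\lceil(2\log N+10R)/\delta\rceil$, so that $(1-\delta)^m\le N^{-2}e^{-10R}$, and put $B:=2\Lambda$. Fix $\theta\in\mathcal G$. Write $\Delta_n(\theta)=\sum_{t\le n}\xi_t$, where $\xi_t$ is the logarithm of the ratio of the conditional densities of $X_t$ given $X_1^{t-1}$ under $\mathbb P_\theta$ and $\mathbb P$. For $t>m$, define $\xi_t'$ in the same way, but condition only on $X_{t-m}^{t-1}$ and start both models from a uniform state at time $t-m$.

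Each full conditional density equals $p^\mu$ for a law $\mu$ that depends on the earlier data. Lemma \ref{forget} thus gives $|\xi_t-\xi_t'|\le1/N$. All these conditional densities are mixtures of emission densities, so \eqref{basic} gives $|\xi_t|\le B$ and $|\xi_t'|\le B$ when $|X_t|\le T$.

\underline{$(i)$ mean and variance.}
Let $\zeta_t:=\xi_t'1\{|X_t|\le T\}$. This is a fixed function of the window $X_{t-m}^t$, bounded by $B$. Since $\mathbb Ee^{\xi_t}=1$,
\[
\mathbb Ee^{\zeta_t}\le e^{1/N}+\mathbb P(|X_t|>T)\le1+3/N .
\]
Define $\kappa=\kappa(\theta):=3/N-\mathbb E\zeta_t$. For $y\ge-B$ we have $y^2\le(2+B)(e^y-1-y)$. Hence
\[
\mathbb E\zeta_t^2\le(2+B)\kappa .
\]
In particular, $0\le\kappa\le2B$.

\underline{$(ii)$ deviation.}
Split the indices $m<t\le N$ into their $2m$ residue classes modulo $2m$. Within a class, each window starts $m$ steps after the previous one ends. Given the earlier windows, the state at the start of a window is within $(1-\delta)^m$ of the stationary law in total variation. The joint law of the windows in a class of size $j$ is therefore within $j(1-\delta)^m$ of the product of its marginals. Summed over the classes, these errors are at most $e^{-10R}$. They do not depend on $\theta$.

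Under the product law, Bernstein's inequality shows that the sum of the first $j$ variables $\zeta_t-\mathbb E\zeta_t$ in a class is bounded in absolute value by
\[
\sqrt{2j(2+B)\kappa x}+2Bx\le j\kappa/2+4Bx
\]
with probability at least $1-2e^{-x}$. Take $x:=\log(4N|\mathcal G|)+4R$. In each class, take a union bound over $j$ and $\theta\in\mathcal G$, and then pass from the product law to the true one. Summing over the classes, we obtain an event $\mathcal E$ of probability at least $1-e^{-4R}/2-e^{-10R}\ge1-e^{-4R}$ on which
\[
\Big|\sum_{m<t\le n}(\zeta_t-\mathbb E\zeta_t)\Big|\le n\kappa/2+8mBx\qquad(\theta\in\mathcal G,\ n\le N).
\]
On $\Omega_N$, $\Delta_n(\theta)$ differs from $\sum_{m<t\le n}\zeta_t$ by at most $mB+1$. The mean of the latter sum differs from $-n\kappa$ by at most $2mB+3$. The lemma follows with $W:=8mBx+3mB+4$, since $m$, $B$ and $x$ are all at most $e^{\mathcal CR}$.
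\end{proof}

The following classical fact holds for a set of any shape. It is the reason why no information on the singular set is needed.

\begin{lemma}\label{nodes}
Let $\mathcal P$ be a linear space of real functions on a finite set $S$, of dimension $r\ge1$. There are points $s_1,\dots,s_r\in S$ such that $|F(s)|\le\sum_{i\le r}|F(s_i)|$ for all $F\in\mathcal P$ and $s\in S$.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_r$ be a basis and put $\phi(s):=(F_1(s),\dots,F_r(s))'$. The vectors $\phi(s)$ span $\mathbb R^r$. Choose $s_1,\dots,s_r$ to maximize $|\det(\phi(s_1),\dots,\phi(s_r))|$. By Cramer's rule, $\phi(s)=\sum_iw_i(s)\phi(s_i)$ with $|w_i(s)|\le1$. Hence $F(s)=\sum_iw_i(s)F(s_i)$ for every $F\in\mathcal P$.
\end{proof}

The last lemma excludes models with too few states.

\begin{lemma}\label{under}
Let Assumptions \ref{emission}--\ref{order} hold, and fix $k<k_0$ and $A>0$. With probability one, for all large $n$, $\Delta_n(\theta)\le1-n^{2/3}$ for every $\theta\in\Theta_k$ with $\|\theta\|_\infty\le Ab_n$.
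\end{lemma}

\begin{proof}
By Assumption \ref{order}, there are $c>0$ and finitely many continuous functions $\psi:\mathcal X^r\to[-1,1]$ with the following property. For every $\theta\in\Theta_k$, the stationary mean of one of these functions under $\theta$ differs from its mean under $\mathbb P$ by at least $3c$. Let $\mathcal A_n$ be the event that, for each of these functions, the average of $\psi(X_t^{t+r-1})$ over $t\le n-r+1$ is within $c$ of its mean under $\mathbb P$. By the ergodic theorem, $\mathcal A_n$ occurs for all large $n$ almost surely.

Take $N=n$ and $R:=\lceil(A+2)b_n\rceil$. The pair $(k,R)$ is admissible for large $n$, and both $1/\delta$ and $\log|\mathcal G|$ are bounded by a fixed power of $\log n$. Let $\theta\in\mathcal G$. Under $\mathbb P_\theta$, the chain forgets its state at rate $(1-\delta)^j$ in $j$ steps. Hence the mean of $\sum_t\psi(X_t^{t+r-1})$ is within $2/\delta$ of its stationary value. Moreover, the Doob martingale of this sum, for the filtration generated by $(S_t,X_t)$, has increments bounded by $2r+2/\delta$. Azuma's inequality gives
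\[
\mathbb P_\theta(\mathcal A_n)\le2\exp(-c'n\delta^2)
\]
for large $n$, where $c'>0$ depends only on $c$ and $r$. By a change of measure,
\[
\mathbb P\Big(\mathcal A_n\cap\Big\{\max_{\theta\in\mathcal G}\Delta_n(\theta)\ge-n^{2/3}\Big\}\Big)
\le e^{n^{2/3}}\sum_{\theta\in\mathcal G}\mathbb P_\theta(\mathcal A_n)\le2|\mathcal G|\exp\big(n^{2/3}-c'n\delta^2\big).
\]
The right side is summable in $n$, and so is $\mathbb P(\Omega_n^c)$. The Borel--Cantelli lemma and \eqref{grid} complete the proof.
\end{proof}

\end{document}
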